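\documentclass[12pt,reqno]{article}
\usepackage{amsfonts,amsthm,amsmath,amssymb}
\usepackage[T1]{fontenc}
\usepackage{times}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}

\newcommand{\E}{\mathop{\mathbb{E}}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\W}{\overline{W}}
\newcommand{\dfct}{\operatorname{def}}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{clm}[thm]{Claim}
\newtheorem{defn}[thm]{Definition}
\newtheorem{prop}[thm]{Proposition}

\allowdisplaybreaks

\title{Syndeticity and counting for naive corners\\ in nonabelian groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In this note, we take up two questions of Austin about the naive corners $(x,y),(gx,y),(x,gy)$ in a set $E\subset G\times G$ of density $\delta$. Let $\Lambda_g(E)$ be the density of such corners with difference $g$. We prove that in every compact group, $O(\varepsilon^{-24})$ left translates of the set
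\[ \Big\{g\in G \;:\; \Lambda_g(E)\geq \E_{h}\Lambda_h(E)-\varepsilon\Big\} \]
cover $G$. The case of quasirandom groups settles Austin's first question, with polynomial bounds. We also prove that $\E_g\Lambda_g(E)\geq c(\delta,d)>0$ in every finite group with $d$ generators. This answers his second question for such groups, though we do not remove the dependence on $d$. Earlier lower bounds of this kind covered abelian groups and quasirandom groups. Both proofs build on the way Bhangale, Harsha and Roy use character orthogonality to control averages over a random conjugacy class.
\end{abstract}

\section{Introduction}

This note concerns two questions of Austin~\cite{Austin} on the corners theorem in nonabelian groups. Let $G$ be a compact metrizable group, for example a finite group, with its Haar probability measure. A \emph{naive corner} with difference $g$ is a triple $(x,y),(gx,y),(x,gy)$. For a measurable set $E\subset G\times G$, put
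\[ \Lambda_g(E):=\Pr_{x,y\sim G}\big[(x,y),(gx,y),(x,gy)\in E\big], \qquad \Lambda(E):=\E_{g\sim G}\Lambda_g(E). \]
When $G$ is a finite abelian group, the counting form of the theorem of Ajtai and Szemer\'edi~\cite{AS} says that $\Lambda(E)\geq c(\delta)>0$ whenever $E$ has density $\delta>0$. The usual proof by triangle removal extends to all finite groups~\cite{Solymosi}, but only for a different pattern, $(x,y),(gx,y),(gx,gy)$, introduced by Bergelson, McCutcheon and Zhang~\cite{BMZ}. The difficulty with a naive corner is that its last two points differ by $(g,g^{-1})$, and in a nonabelian group these pairs do not form a subgroup.

Following Gowers~\cite{Gowers}, $G$ is called \emph{$D$-quasirandom} if it has no nontrivial irreducible representation of dimension less than $D$. Austin~\cite[Theorem B]{Austin} proved that in such a group, if $E$ has density $\delta$, then the set of popular differences $A_\varepsilon:=\{g:\Lambda_g(E)\geq\delta^3-\varepsilon\}$ satisfies
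\begin{equation}\label{eq:austin}
\Pr_{g\sim G}[g\in A_\varepsilon]\geq 1-\frac{2\sqrt3}{\varepsilon D^{1/4}}.
\end{equation}
Call a set \emph{$K$-syndetic} if at most $K$ of its left translates suffice to cover $G$. Having measure close to $1$ does not give any bound on $K$. For the pattern of~\cite{BMZ} in quasirandom groups, popular differences were shown to be syndetic by Bergelson, Robertson and Zorin-Kranich~\cite{BRZ}, and Austin~\cite[Theorem D]{Austin} obtained a bound on $K$ exponential in a power of $1/\varepsilon$. For naive corners, he left two questions open.
\begin{enumerate}
\item If $D$ is large enough in terms of $\varepsilon$, is $A_\varepsilon$ always $K$-syndetic with $K$ depending only on $\varepsilon$?
\item Is $\Lambda(E)\geq c(\delta)>0$ without any assumption on $G$?
\end{enumerate}
The second question, for finite groups, is also Problem 18 on Green's list~\cite{Green}. To our knowledge, a positive answer has been available only for groups with an abelian or highly quasirandom subgroup of bounded index.

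We answer the first question affirmatively. In fact, the syndeticity has nothing to do with quasirandomness, which is needed only to estimate $\Lambda(E)$.

\begin{thm}\label{thm:syndetic}
Let $G$ be a compact group, let $E\subset G\times G$ be measurable and let $0<\varepsilon<1$. Then $\{g:\Lambda_g(E)\geq\Lambda(E)-\varepsilon\}$ is $O(\varepsilon^{-24})$-syndetic. If $G$ is $D$-quasirandom with $D\geq 10^6\varepsilon^{-8}$, then $A_\varepsilon$ is $O(\varepsilon^{-24})$-syndetic. The implied constants are absolute.
\end{thm}

We answer the second question for all finite groups with a bounded number of generators.

\begin{thm}\label{thm:count}
For all $\delta>0$ and $d\geq1$ there exist $c=c(\delta,d)>0$ and $J=J(\delta)$ with the following property. Let $G$ be a finite group. Suppose that $G$ is generated by $d$ elements, or that each Sylow $p$-subgroup of $G$ with $p\leq J$ is generated by $d$ elements. Then every $E\subset G\times G$ of density at least $\delta$ satisfies
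\[ \Pr_{x,y,g\sim G}\big[(x,y),(gx,y),(x,gy)\in E\big]\geq c. \]
\end{thm}

For example, one constant $c(\delta,2)$ works for all the groups $\operatorname{SL}_2(\mathbb{Z}/n\mathbb{Z})$, all the affine groups $\F_q\rtimes\F_q^\times$, and all finite $p$-groups with two generators. By Theorem~\ref{thm:syndetic}, the differences $g$ with $\Lambda_g(E)\geq c/2$ also form an $O(c^{-24})$-syndetic set. The constant $c$ is effective but very small.

Given $A\subset G$, take $E=\{(x,y):x^{-1}y\in A\}$. With $z=x^{-1}y$ and $h=y^{-1}gy$, a naive corner lies in $E$ exactly when $zh^{-1},z,zh\in A$, and $(z,h)$ is uniform in $G\times G$. This gives a counting form of Roth's theorem.

\begin{cor}\label{cor:roth}
If $G$ is as in Theorem~\ref{thm:count} and $A\subset G$ has density at least $\delta$, then
\[ \Pr_{x,g\sim G}\big[x,xg,xg^2\in A\big]\geq c(\delta,d). \]
\end{cor}

The known bounds on progression-free sets in general finite groups (see Sabatini~\cite{Sabatini} and the references there) come from subgroups of unbounded index, so they do not produce a positive proportion of all progressions.

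We do not resolve the second question for arbitrary groups. Removing the dependence on $d$, even in Corollary~\ref{cor:roth}, would answer a question of a rather different kind, posed by Alon~\cite{Alon}: must a family $\mathcal{F}$ of graphs on $n$ vertices have density $o(1)$ if no two members have a clique as their symmetric difference? To see this, give $\F_2^n\times\F_2^{\binom n2}$ the product
\[ (v,M)(v',M')=\big(v+v',\,M+M'+(v_iv'_j)_{i<j}\big). \]
The square of $(v,M)$ is the central element given by the clique on the support of $v$. Hence $A=\F_2^n\times\mathcal{F}$ contains at most a fraction $(n+1)2^{-n}$ of all progressions.

Our starting point is the proof by Bhangale, Harsha and Roy~\cite{BHR}, refining Peluse~\cite{Peluse}, that three-term progressions mix in quasirandom groups. There, Cauchy--Schwarz produces an average over a random conjugacy class, and the identity $\E_g|\chi(g)|^2=1$ bounds this average with no loss in the number of representations. For naive corners, we arrange for the conjugacy class to act on the first coordinate only. The resulting estimate is unaffected by translations of the second coordinate, and this gives the uniformity in $g$ that syndeticity requires. The same estimate disposes of the high-dimensional representations in Theorem~\ref{thm:count}. We then remove the other nonabelian representations by passing to a subgroup, and handle what remains by a regularity argument relative to the abelianization of that subgroup.

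\section{Preliminaries}

We first fix notation and collect the representation theory that we need; proofs can be found in~\cite[Chapters II and III]{BtD}. Unless stated otherwise, expectations are uniform (that is, Haar), and $\|\cdot\|$ and $\langle\cdot,\cdot\rangle$ refer to $L^2$ of the uniform probability measure.

\paragraph{Translation operators:} For $F\in L^2(G\times G)$ and $g\in G$, let
\[ S_gF(x,y):=F(gx,y),\qquad T_gF(x,y):=F(x,gy),\qquad W_g:=S_gT_g^{-1},\qquad \W:=\E_g W_g. \]
The operators $S_g$, $T_g$ and $W_g$ are unitary, every $S_g$ commutes with every $T_h$, and we have $S_{gh}=S_hS_g$ and $T_{gh}=T_hT_g$. We write $\Delta_hF:=F\cdot S_hF$.

\paragraph{Isotypic components:} Let $\hat G$ be the set of irreducible unitary representations of $G$ up to equivalence. For $\rho\in\hat G$, let $d_\rho$ be its dimension, $\chi_\rho$ its character and $\rho_{ij}$ its matrix entries. The map $g\mapsto S_g^{-1}$ is a unitary representation of $G$ on $L^2(G\times G)$, and we denote by $\Pi_\rho$ the orthogonal projection onto its $\rho$-isotypic component.

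\begin{prop}\label{prop:facts}
\begin{enumerate}
\item The projections $\Pi_\rho$ are mutually orthogonal, sum to the identity, and commute with every $S_g$ and $T_g$.
\item {[Schur orthogonality]} The functions $\sqrt{d_\rho}\,\rho_{ij}$ are orthonormal. In particular, $\E_g|\chi_\rho(g)|^2=1$.
\item {[Class averages]} $\E_k S_{kmk^{-1}}=\sum_\rho \big(\overline{\chi_\rho(m)}/d_\rho\big)\,\Pi_\rho$ for every $m\in G$.
\item For every $V$ and $\rho$, there are vectors $V_{ij}$ with $S_g^{-1}\Pi_\rho V=\sum_{i,j}\rho_{ij}(g)V_{ij}$ for all $g$.
\item If $G$ is finite and $N$ is a normal subgroup, then $\E_{n\in N}S_n=\sum_{\rho:\,N\subset\ker\rho}\Pi_\rho$. For $N=[G,G]$, this is the sum over all $\rho$ with $d_\rho=1$.
\end{enumerate}
\end{prop}

The next claim is the form in which we use the idea of~\cite{BHR}.

\begin{clm}\label{clm:class}
For every $V\in L^2(G\times G)$,
\[ \E_m\Big\|\E_kS_{kmk^{-1}}V\Big\|^2=\sum_{\rho\in\hat G}\frac{\|\Pi_\rho V\|^2}{d_\rho^2}. \]
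\end{clm}
\begin{proof}
By item 3 of Proposition~\ref{prop:facts}, the squared norm equals $\sum_\rho|\chi_\rho(m)|^2d_\rho^{-2}\|\Pi_\rho V\|^2$. Now average over $m$ and use item 2.
\end{proof}

On low-dimensional components, a supremum over the group costs little more than an average.

\begin{clm}\label{clm:sup}
Let $B$ be a bounded operator commuting with every $\Pi_\rho$, and suppose that $\Pi_\rho V=0$ whenever $d_\rho>D$. Then
\[ \sup_g\|BS_g^{-1}V\|^2\leq D^2\cdot\E_g\|BS_g^{-1}V\|^2. \]
\end{clm}
\begin{proof}
Write $\phi_\rho(g):=BS_g^{-1}\Pi_\rho V=\sum_{i,j}\rho_{ij}(g)V'_{ij}$. Since $\sum_{i,j}|\rho_{ij}(g)|^2=d_\rho$, Cauchy--Schwarz and Schur orthogonality give
\[ \|\phi_\rho(g)\|^2\leq d_\rho\sum_{i,j}\|V'_{ij}\|^2=d_\rho^2\cdot\E_h\|\phi_\rho(h)\|^2. \]
For each $g$ the vectors $\phi_\rho(g)$ are mutually orthogonal, so we may sum over $\rho$.
\end{proof}

We also need an inequality of Chu, whose short proof we include, and a classical theorem of Jordan.

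\begin{lemma}[\cite{Chu}]\label{lem:chu}
Let $f\geq0$ be a function on a finite set, and let $a$ and $b$ be its conditional expectations with respect to two partitions. Then $\E[fab]\geq(\E f)^3$.
\end{lemma}
\begin{proof}
On the support of $f$ we have $f=(fab)^{1/3}(f/a)^{1/3}(f/b)^{1/3}$. Extended by zero, the functions $f/a$ and $f/b$ have mean at most $1$. Apply H\"older's inequality.
\end{proof}

\begin{thm}[Jordan; see {\cite[Chapter 14]{Isaacs}}]\label{thm:jordan}
For every $L$ there is an integer $J_L$ such that every finite group of invertible complex matrices of dimension at most $L$ has an abelian normal subgroup of index at most $J_L$.
\end{thm}

\section{Proof of Theorem~\ref{thm:syndetic}}

The proposition below is where conjugacy classes enter. Austin~\cite{Austin} computed $\W$ exactly from the Schur relations, and the special case~\eqref{eq:haar} can also be read off from his formula. The general case lets us replace Haar measure by a bounded number of samples.

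\begin{prop}\label{prop:key}
Let $\kappa,\nu$ be probability measures on $G$ and let $\|V\|\leq1$. Then
\begin{equation}\label{eq:key}
\Big\|\E_{k\sim\kappa,\,m\sim\nu}W_{km}V\Big\|^4\leq\E_{m,m'\sim\nu}\Big\|\E_{k\sim\kappa}S_{km'm^{-1}k^{-1}}V\Big\|^2.
\end{equation}
In particular,
\begin{equation}\label{eq:haar}
\|\W V\|^4\leq\sum_{\rho\in\hat G}\frac{\|\Pi_\rho V\|^2}{d_\rho^2}.
\end{equation}
Neither right-hand side changes when $V$ is replaced by $T_g^{-1}V$.
\end{prop}
\begin{proof}
We have
\[ W_{km}^{-1}W_{km'}=\big(S_k^{-1}S_m^{-1}S_{m'}S_k\big)\big(T_mT_kT_k^{-1}T_{m'}^{-1}\big)=S_{km'm^{-1}k^{-1}}\,T_mT_{m'}^{-1}, \]
so $k$ has disappeared from the second coordinate. Therefore
\begin{align*}
\Big\|\E_{k,m}W_{km}V\Big\|^2
&\leq\E_k\E_{m,m'}\langle W_{km'}V,W_{km}V\rangle \tag*{(Cauchy--Schwarz in $k$)}\\
&=\E_{m,m'}\Big\langle\E_kS_{km'm^{-1}k^{-1}}V,\;T_{m'}T_m^{-1}V\Big\rangle\\
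&\leq\E_{m,m'}\Big\|\E_kS_{km'm^{-1}k^{-1}}V\Big\|. \tag*{(As $\|V\|\leq1$)}
\end{align*}
Squaring and applying Cauchy--Schwarz again gives~\eqref{eq:key}. For~\eqref{eq:haar}, take $\kappa$ and $\nu$ to be Haar measure and use Claim~\ref{clm:class}. The last assertion holds because $T_g$ is unitary and commutes with every $S_h$ and $\Pi_\rho$.
\end{proof}

We use this to sample the correlation between the last two points of a corner, uniformly over all translates of the sample. In the rest of this section, the indices $a,b,c$ range over $\{1,\dots,n\}$. All the expressions below are continuous in the group variables, so the suprema are measurable.

\begin{lemma}\label{lem:sample}
Let $\|F\|,\|U\|\leq1$ and put $\Psi(t):=\langle S_tF,T_tU\rangle$. If $k_1,\dots,k_n,m_1,\dots,m_n$ are independent and uniform in $G$, then
\[ \E\bigg[\sup_{g\in G}\Big|\E_{b,c}\Psi(k_bm_cg)-\E_t\Psi(t)\Big|\bigg]\leq\frac{4}{n^{1/4}}. \]
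\end{lemma}
\begin{proof}
Let $A:=\E_{b,c}W_{k_bm_c}$ and $B:=A-\W$. For all $s,g\in G$,
\[ \Psi(sg)=\langle S_gS_sF,T_gT_sU\rangle=\langle W_sT_g^{-1}F,S_g^{-1}U\rangle. \]
Since $\E_t\Psi(t)=\E_s\Psi(sg)$, the difference to be bounded is $\langle BT_g^{-1}F,S_g^{-1}U\rangle$. Let $F'$ and $U'$ be the images of $F$ and $U$ under $\sum_{d_\rho\leq\sqrt n}\Pi_\rho$, and let $F'':=F-F'$. All our operators commute with the $\Pi_\rho$, so
\begin{equation}\label{eq:three}
\big|\langle BT_g^{-1}F,S_g^{-1}U\rangle\big|\leq\|\W T_g^{-1}F''\|+\|AT_g^{-1}F''\|+\|B^*S_g^{-1}U'\|.
\end{equation}
By~\eqref{eq:haar}, the first term is at most $n^{-1/4}$ for every $g$.

For the second term, apply~\eqref{eq:key} to the empirical measures of the $k_b$ and the $m_c$. This gives
\[ \sup_g\|AT_g^{-1}F''\|^4\leq\E_{b,b',c,c'}\Big\langle S_{k_bm_{c'}m_c^{-1}k_b^{-1}}F'',\;S_{k_{b'}m_{c'}m_c^{-1}k_{b'}^{-1}}F''\Big\rangle. \]
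The terms with $b=b'$ or $c=c'$ contribute at most $2/n$. In every other term, $k_b$, $k_{b'}$ and $m_{c'}m_c^{-1}$ are independent and uniform, so by Claim~\ref{clm:class} its expectation is at most $1/n$. Hence $\E\big[\sup_g\|AT_g^{-1}F''\|\big]\leq(3/n)^{1/4}$.

For the third term, note that the $n^2$ elements $k_bm_c$ are uniform and pairwise independent. Thus $\E\|B^*V\|^2\leq\|V\|^2/n^2$ for each fixed $V$, and Claim~\ref{clm:sup} gives
\[ \E\Big[\sup_g\|B^*S_g^{-1}U'\|^2\Big]\leq n\cdot\frac1{n^2}=\frac1n. \]
Altogether, the expected supremum of~\eqref{eq:three} is at most $n^{-1/4}+(3/n)^{1/4}+n^{-1/2}\leq4n^{-1/4}$.
\end{proof}

One more application of Cauchy--Schwarz takes us from two points to three.

\begin{proof}[Proof of Theorem~\ref{thm:syndetic}]
Let $f:=1_E$, $u_t:=S_tf\cdot T_tf$ and $\bar u:=\E_tu_t$, so that $\Lambda_t(E)=\langle u_t,f\rangle$ and $\Lambda(E)=\langle\bar u,f\rangle$. Put $n:=\lceil17^4\varepsilon^{-8}\rceil$. For $h_1,\dots,h_n\in G$, let
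\[ v_t:=\E_au_{h_at}-\bar u. \]
If the $h_a$ are independent and uniform, then $\E\|v_t\|^2\leq1/n$ for each $t$. We may therefore fix them so that $\E_t\|v_t\|^2\leq1/n$.

Let $\sigma$ be the empirical measure of the $h_a$ minus Haar measure. Its total variation norm is at most $2$, and $v_t=\int u_{ht}\,d\sigma(h)$. Hence
\[ \|v_t\|^2=\iint\Big\langle S_t\big(S_hf\cdot S_{h'}f\big),\;T_t\big(T_hf\cdot T_{h'}f\big)\Big\rangle\,d\sigma(h)\,d\sigma(h'). \]
Lemma~\ref{lem:sample} applies to the integrand for each pair $(h,h')$. Integrating its conclusion against $|\sigma|\times|\sigma|$, we find $k_1,\dots,k_n,m_1,\dots,m_n$ such that for every $g\in G$,
\begin{align*}
\Big|\E_{a,b,c}\Lambda_{h_ak_bm_cg}(E)-\Lambda(E)\Big|^2
&=\Big|\E_{b,c}\langle v_{k_bm_cg},f\rangle\Big|^2\\
&\leq\E_{b,c}\|v_{k_bm_cg}\|^2 \tag*{(Cauchy--Schwarz)}\\
&\leq\E_t\|v_t\|^2+16n^{-1/4} \tag*{(Choice of the $k_b,m_c$)}\\
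&\leq17n^{-1/4}\leq\varepsilon^2.
\end{align*}
So for every $g$, one of the $n^3$ products $s=h_ak_bm_c$ satisfies $\Lambda_{sg}(E)\geq\Lambda(E)-\varepsilon$. This is the first assertion.

Now let $G$ be $D$-quasirandom with $D\geq10^6\varepsilon^{-8}$, and let $\delta$ be the density of $E$. By~\eqref{eq:austin}, the set $A_{\varepsilon/3}$ has measure at least $1-\varepsilon/3$, so $\Lambda(E)\geq\delta^3-2\varepsilon/3$. The second assertion follows from the first, applied with $\varepsilon/3$.
\end{proof}

\section{Proof of Theorem~\ref{thm:count}}

From now on all groups are finite. For a group $H$ and a function $f\colon H\times H\to[0,1]$, write
\[ \Lambda(f):=\E_{x,y,g}\big[f(x,y)f(gx,y)f(x,gy)\big]. \]
The following quantity measures the contribution of the nonabelian representations to the bound~\eqref{eq:haar} for the functions $\Delta_hf$.

\begin{defn}[defect]
The \emph{defect} of $f\colon H\times H\to[0,1]$ is
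\[ \dfct(f):=\E_{h\in H}\sum_{\rho\in\hat H:\;d_\rho>1}\frac{\|\Pi_\rho\Delta_hf\|^2}{d_\rho^2}. \]
\end{defn}

We first prove a corners theorem for functions of small defect, valid in every finite group. Afterwards we show how to make the defect small.

\begin{prop}\label{prop:defect}
For every $\delta\in(0,1]$ there is $\gamma(\delta)>0$ such that, for every finite group $H$ and every $f\colon H\times H\to[0,1]$ with $\E f\geq\delta$ and $\dfct(f)\leq\gamma(\delta)$, we have $\Lambda(f)\geq\gamma(\delta)$.
\end{prop}

Fix $H$ and $f$, and let $N:=[H,H]$. For a point $p=(x,y)$, let $\ell(p):=xyN\in H/N$. The level sets of $\ell$ will play the role of the lines $x+y=\mathrm{const}$ in the abelian proof. Let $P$ denote conditional expectation with respect to $\ell$.

\begin{clm}\label{clm:lines}
$\E_h\|\W\Delta_hf-P\Delta_hf\|\leq\dfct(f)^{1/4}$.
\end{clm}
\begin{proof}
Let $F:=\Delta_hf$ and $F_1:=\E_{n\in N}S_nF=\sum_{d_\rho=1}\Pi_\rho F$. The map $(g,n)\mapsto(ngx,g^{-1}y)$ is a bijection from $H\times N$ onto the level set of $\ell$ through $(x,y)$. Hence $\W F_1=PF$. Apply~\eqref{eq:haar} to $F-F_1$, and average over $h$ using H\"older's inequality.
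\end{proof}

For $p=(x,y)$, define functions $r_p$ and $c_p$ on $H$ by $r_p(g):=f(gx,y)$ and $c_p(g):=f(x,gy)$. Then
\[ \Lambda(f)=\E_p\big[f(p)\langle r_p,c_p\rangle\big]. \]
Given a partition $\cP$ of $H$, let $\cP(z)$ be the cell containing $z$. Let $Q_z$ be the orthogonal projection of $L^2(H)$ onto the functions of $g$ that depend only on $\cP(gz)$. We call $\cP$ \emph{$\eta$-regular} if, for all $z\in H$ and all real $w\in L^2(H)$,
\begin{equation}\label{eq:regular}
\E_{p:\,\ell(p)=zN}\langle r_p,\,w-Q_zw\rangle^2\leq\eta^2\|w\|^2.
\end{equation}
Such partitions are supplied by a spectral form of the weak regularity lemma of Frieze and Kannan~\cite{FK}.

\begin{lemma}\label{lem:regular}
Let $0<\eta<1$. Every partition of $H$ with at most $m$ cells has an $\eta$-regular refinement with at most $m\,(9/\eta^3)^{2/\eta^2}$ cells.
\end{lemma}
\begin{proof}
Let $\tau_zw(g):=w(gz)$. The points with $\ell(p)=zN$ are the points $p=(zx,y)$ with $\ell(x,y)=N$, and for these $r_p=\tau_zr_{(x,y)}$. Also $Q_z=\tau_zQ_1\tau_z^{-1}$. So it suffices to obtain~\eqref{eq:regular} for $z=1$.

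Define $Mw:=\E_{p:\,\ell(p)=N}\langle w,r_p\rangle r_p$ for real $w$. This operator is positive semidefinite, has trace at most $1$, and satisfies $\|Mw\|_\infty\leq\|w\|$. From an orthonormal eigenbasis, select the vectors $v_j$ whose eigenvalues satisfy $\lambda_j\geq\eta^2/2$. There are at most $2/\eta^2$ of them, and $\|v_j\|_\infty\leq2/\eta^2$. Cut the range of each $v_j$ into at most $9/\eta^3$ intervals of length $\eta/2$, and refine the given partition by their preimages. Then $\|v_j-Q_1v_j\|\leq\eta/2$. For $w':=w-Q_1w$, the left-hand side of~\eqref{eq:regular} is
\[ \langle Mw',w'\rangle\leq\frac{\eta^2}2\|w'\|^2+\sum_j\lambda_j\langle v_j-Q_1v_j,w\rangle^2\leq\eta^2\|w\|^2. \qedhere \]
\end{proof}

Let $\Omega:=\{(x,y,z)\in H^3:z\in xyN\}$. We write its elements as $\omega=(p,z)$ with $p=(x,y)$. When $\omega$ is uniform, so is each of $p$ and $z$. Put
\[ \Lambda_\cP:=\E_{\omega\in\Omega}\big[f(p)\langle Q_zr_p,Q_zc_p\rangle\big]. \]
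The group $H$ acts freely on $\Omega$ in two ways, by $\omega\mapsto(gx,y,gz)$ and by $\omega\mapsto(x,gy,gz)$. Splitting the orbits of each action according to the cell $\cP(z)$ gives two partitions of $\Omega$, which become finer when $\cP$ does. Let $a_\cP$ and $b_\cP$ be the conditional expectations of $\omega\mapsto f(p)$ with respect to them. Explicitly,
\[ a_\cP(\omega)=\E_{g:\,gz\in\cP(z)}f(gx,y),\qquad b_\cP(\omega)=\E_{g:\,gz\in\cP(z)}f(x,gy). \]
It follows that
\begin{equation}\label{eq:ab}
a_\cP(gx,y,gz)=(Q_zr_p)(g),\qquad b_\cP(x,gy,gz)=(Q_zc_p)(g).
\end{equation}

\begin{lemma}\label{lem:model}
If $\cP$ is $\eta$-regular, then $|\Lambda(f)-\Lambda_\cP|\leq\eta+\dfct(f)^{1/8}$.
\end{lemma}
\begin{proof}
Define
\[ e_p:=\E_{z\in\ell(p)}\big[c_p-Q_zc_p\big],\qquad u(p):=f(p)-\E_{z\in\ell(p)}b_\cP(p,z). \]
Then $\Lambda(f)-\Lambda_\cP=\E_p[f(p)\langle r_p,e_p\rangle]$ and $|u|\leq1$. Since $\ell(x,gy)=g\,\ell(x,y)$, equation~\eqref{eq:ab} gives $e_p(g)=u(x,gy)$. Let $U_h:=u\cdot T_hu$. Then
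\begin{align*}
|\Lambda(f)-\Lambda_\cP|^2
&\leq\E_p\langle r_p,e_p\rangle^2 \tag*{(Cauchy--Schwarz in $p$)}\\
&=\E_{x,y,g,h}\big[f(gx,y)f(hgx,y)\,u(x,gy)u(x,hgy)\big]\\
&=\E_h\langle\W\Delta_hf,U_h\rangle\\
&\leq\E_h\langle P\Delta_hf,U_h\rangle+\dfct(f)^{1/4}. \tag*{(Claim~\ref{clm:lines})}
\end{align*}
Let $(p,q)$ be a uniformly random pair of points with $\ell(p)=\ell(q)$. Its distribution does not change if we multiply both the first coordinate of $p$ and the second coordinate of $q$ on the left by $g$. Hence
\begin{align*}
\E_h\langle P\Delta_hf,U_h\rangle
&=\E_{p,q}\E_h\big[\Delta_hf(p)\,U_h(q)\big]\\
&=\E_{p,q}\E_{g,h}\big[r_p(g)r_p(hg)\,e_q(g)e_q(hg)\big]\\
&=\E_{p,q}\langle r_p,e_q\rangle^2\\
&\leq\E_q\;\E_{z\in\ell(q)}\;\E_{p:\,\ell(p)=zN}\langle r_p,c_q-Q_zc_q\rangle^2 \tag*{(Cauchy--Schwarz in $z$)}\\
&\leq\eta^2. \tag*{(By~\eqref{eq:regular})}
\end{align*}
Combining the two estimates and taking square roots proves the lemma.
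\end{proof}

To bound $\Lambda_\cP$ from below, we compare a coarse partition with a much finer one, as in the strong regularity lemma of Alon, Fischer, Krivelevich and Szegedy~\cite{AFKS}.

\begin{proof}[Proof of Proposition~\ref{prop:defect}]
Let $I:=\lceil32\delta^{-6}\rceil$ and $m_0:=1$, and define recursively
\[ \eta_i:=\frac{\delta^6}{64m_i},\qquad m_{i+1}:=m_i\,(9/\eta_i^3)^{2/\eta_i^2}. \]
We take $\gamma(\delta):=\eta_I^8$. Start from $\cP_0:=\{H\}$, and use Lemma~\ref{lem:regular} to choose an $\eta_i$-regular refinement $\cP_{i+1}$ of $\cP_i$ with at most $m_{i+1}$ cells. The functions $a_i:=a_{\cP_i}$ form a martingale with values in $[0,1]$, and so do the functions $b_i:=b_{\cP_i}$. Thus
\[ \sum_{i<I}\big(\|a_{i+1}-a_i\|^2+\|b_{i+1}-b_i\|^2\big)\leq2, \]
and we may fix $i<I$ for which both $\|a_{i+1}-a_i\|$ and $\|b_{i+1}-b_i\|$ are at most $\delta^3/4$. Define
\[ Y(\omega):=f(p)\cdot\E_{g:\,gz\in\cP_i(z)}\big[a_{i+1}(gx,y,gz)\,b_{i+1}(x,gy,gz)\big]\in[0,1]. \]
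Choose $\omega$ uniformly, and then $g$ uniformly subject to $gz\in\cP_i(z)$. The point $(gx,y,gz)$ is then uniform in $\Omega$, and $a_i$ has the same value there as at $\omega$. The same holds for $(x,gy,gz)$ and $b_i$. By Lemma~\ref{lem:chu},
\[ \E Y\geq\E[fa_ib_i]-\|a_{i+1}-a_i\|-\|b_{i+1}-b_i\|\geq\frac{\delta^3}2. \]
The cells of $\cP_i$ of density less than $\delta^3/(4m_i)$ have total density at most $\delta^3/4$. Using~\eqref{eq:ab} and discarding the nonnegative terms with $gz\notin\cP_i(z)$, we get
\[ \Lambda_{\cP_{i+1}}\geq\E_\omega\bigg[\frac{|\cP_i(z)|}{|H|}\,Y(\omega)\bigg]\geq\frac{\delta^3}{4m_i}\Big(\frac{\delta^3}2-\frac{\delta^3}4\Big)=4\eta_i. \]
Lemma~\ref{lem:model} now gives $\Lambda(f)\geq4\eta_i-\eta_i-\eta_I\geq2\eta_I\geq\gamma(\delta)$.
\end{proof}

It remains to find a subgroup on whose cosets the defect is usually small. A subgroup may have new low-dimensional representations, so we work along a chain of subgroups.

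\begin{defn}[$L$-chain]
An \emph{$L$-chain} in $G$ is a sequence $G=G_0\supset G_1\supset\dots\supset G_L$ of normal subgroups of $G$, not necessarily distinct, such that $\rho(G_{i+1})$ is abelian whenever $i<L$ and $\rho$ is an irreducible representation of $G_i$ of dimension at most $L$.
\end{defn}

The next proposition holds for all finite groups. For abelian groups and for $(L+1)$-quasirandom groups, the constant sequence is an $L$-chain, so it recovers both of the previously known cases.

\begin{prop}\label{prop:chain}
For every $\delta\in(0,1]$ there is an integer $L=L(\delta)$ such that, for every finite group $G$, every $L$-chain in $G$, and every $f\colon G\times G\to[0,1]$ with $\E f\geq\delta$,
\[ \Lambda(f)\geq\frac{1}{L\cdot[G:G_L]}. \]
\end{prop}
\begin{proof}
Let $\gamma:=\gamma(\delta/2)$ and $L:=\lceil8/(\delta\gamma)\rceil$. For normal subgroups $H$ and $N$ of $G$, define
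\begin{align*}
\mathcal{E}(H,N)&:=\E_{h\in H}\Big\|\E_{n\in N}S_n\Delta_hf\Big\|^2\\
&\phantom{:}=\E_{x,y\in G}\;\E_{h\in H,\,n\in N}\big[f(x,y)f(hx,y)f(nx,y)f(hnx,y)\big].
\end{align*}
This lies in $[0,1]$. It does not decrease when $N$ shrinks, because $\E_{n\in N}S_n$ is the orthogonal projection onto the $N$-invariant functions. Since $N$ is normal, we may replace $nx$ by $xn$ in the second line. With $f^{(n)}(x,y):=f(x,y)f(xn,y)$, this gives
\[ \mathcal{E}(H,N)=\E_{n\in N}\Big\|\E_{h\in H}S_hf^{(n)}\Big\|^2, \]
so $\mathcal{E}(H,N)$ does not decrease when $H$ shrinks either. Put $N_i:=[G_i,G_i]$. We have shown that
\[ \mathcal{E}(G_i,N_i)\leq\mathcal{E}(G_i,N_{i+1})\leq\mathcal{E}(G_{i+1},N_{i+1}). \]
Hence there is $i<L$ with $\mathcal{E}(G_i,N_{i+1})-\mathcal{E}(G_i,N_i)\leq1/L$. Set $H:=G_i$.

For $q=(x_0,y_0)\in G\times G$, define $f_q\colon H\times H\to[0,1]$ by $f_q(x,y):=f(xx_0,yy_0)$. Item 5 of Proposition~\ref{prop:facts}, applied in $H$, shows that for $N\in\{N_i,N_{i+1}\}$,
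\[ \mathcal{E}(H,N)=\E_q\;\E_{h\in H}\sum_{\rho\in\hat H:\;N\subset\ker\rho}\|\Pi_\rho\Delta_hf_q\|^2. \]
Every $\rho\in\hat H$ with $1<d_\rho\leq L$ is trivial on $N_{i+1}$ and nontrivial on $N_i$. The representations with $d_\rho>L$ contribute at most $1/L^2$ to each defect. Therefore
\[ \E_q\dfct(f_q)\leq\mathcal{E}(H,N_{i+1})-\mathcal{E}(H,N_i)+\frac1{L^2}\leq\frac2L\leq\frac{\delta\gamma}4. \]
So $\dfct(f_q)>\gamma$ with probability at most $\delta/4$, while $\E f_q\geq\delta/2$ with probability at least $\delta/2$. By Proposition~\ref{prop:defect}, $\Lambda(f_q)\geq\gamma$ with probability at least $\delta/4$. Counting only the corners whose difference lies in $H$, we conclude that
\[ \Lambda(f)\geq\frac{\E_q\Lambda(f_q)}{[G:H]}\geq\frac{\delta\gamma}{4\,[G:G_L]}\geq\frac1{L\cdot[G:G_L]}. \qedhere \]
\end{proof}

The hypothesis on generators is needed only to bound the index of a chain.

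\begin{proof}[Proof of Theorem~\ref{thm:count}]
Let $L=L(\delta)$ be as in Proposition~\ref{prop:chain}, and let $J:=J_L$ be as in Theorem~\ref{thm:jordan}. Put $G_0:=G$, and let $G_{i+1}$ be the intersection of all normal subgroups of $G_i$ of index at most $J$. Each $G_i$ is characteristic in $G$. If $\rho$ is a representation of $G_i$ of dimension at most $L$, then $\rho(G_i)$ has an abelian normal subgroup of index at most $J$, and the preimage of that subgroup contains $G_{i+1}$. So $G_0,\dots,G_L$ is an $L$-chain, and it suffices to bound $[G:G_L]$ in terms of $\delta$ and $d$.

Suppose first that $G$ is generated by $d$ elements, and let $t_i:=[G:G_i]$. By Schreier's lemma, $G_i$ is generated by $dt_i$ elements. Every normal subgroup of $G_i$ of index at most $J$ is the kernel of a homomorphism to the symmetric group on $J$ points, so there are at most $(J!)^{dt_i}$ such subgroups. Thus $t_0=1$ and
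\[ t_{i+1}\leq t_i\cdot J^{(J!)^{dt_i}}, \]
which bounds $t_L$ in terms of $\delta$ and $d$.

Suppose instead that each Sylow $p$-subgroup of $G$ with $p\leq J$ is generated by $d$ elements. Each $G_i/G_{i+1}$ embeds in a product of groups of order at most $J$, so no prime greater than $J$ divides $|G/G_L|$. A finite group is generated by any choice of one Sylow subgroup for each prime, and the Sylow subgroups of $G/G_L$ are images of those of $G$. Hence $G/G_L$ is generated by $dJ$ elements. Applied to $G/G_L$, our construction produces the subgroups $G_i/G_L$ for $i\leq L$. The previous paragraph, with $dJ$ in place of $d$, therefore bounds $[G:G_L]$.
\end{proof}

\end{document}
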